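# Universal pair-polaritons at arbitrary photon number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavity photons can hybridize with the close pairs of a strongly interacting Fermi gas, and the splitting of the resulting pair-polaritons measures Tan's contact [1]. However, this correspondence concerns only the linear spectrum, and its derivation decouples light from matter. Here we extend it to the entire quantum state of the light. Assuming only static short-distance properties of the gas, we prove that at times short compared with the Fermi time it acts as an explicit bosonic medium, in which the contact is the only many-body parameter. The result holds for any photon statistics, coupling strength and detuning, and includes losses. We obtain in closed form the response to a strong field and the dispersive evolution of any photon state. The medium differs from a Tavis–Cummings ensemble: intense red-detuned light does not saturate the transition but can quadruple its strength. We also find the quantum limit for a weakly perturbing dispersive measurement of the contact, with its sharp constant, and a protocol that approaches it while exciting only a few pairs.

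---

Photo-association (PA) converts two nearby atoms into an excited molecule. In a Fermi gas with resonant interactions, the number of such nearby pairs is fixed by Tan's contact [2,3], which photo-excitation now measures with high precision [4,5]. Konishi *et al.* brought a PA line into the strong coupling regime of a cavity [1]. They found that the squared collective Rabi frequency $\Omega^2$ follows the contact for four different lines. They interpreted the pairs as the emitters of a Tavis–Cummings model [6], and left open the quantum limit of the measurement.

Subsequent work has used this coupling to produce ordered phases, described by mean-field and linear response theory [7,8], and has proposed it for entangling bosons in a two-mode model [9]. Measurement back-action has been related to the contact for a cavity coupled to the atomic density [10]. Separately, the early response of a gas to a classical PA field or an interaction quench is known to be well described by two-body dynamics [11–14]. A quantized cavity is a harder problem, because it becomes entangled with all the pairs and couples them to each other. Its multi-photon response involves correlation functions of arbitrarily many atoms.

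We show that the contact nevertheless determines this response completely. Setting $\hbar=1$, we start from the coupling of Ref. [1],

$$
\begin{aligned}
H&=H_{\rm gas}+H_{\rm light}+\frac{\Omega_0}{2}\left(\hat F^\dagger \hat a+\hat F\hat a^\dagger\right),\\
\hat F^\dagger&=\int d\mathbf R\,d\mathbf r\,g(\mathbf R)f(r)\,\hat\psi_m^\dagger(\mathbf R)\,\hat\psi_2(\mathbf R-\tfrac{\mathbf r}{2})\,\hat\psi_1(\mathbf R+\tfrac{\mathbf r}{2}).
\end{aligned}\tag{1}
$$

The operators $\hat a$, $\hat\psi_{1,2}$ and $\hat\psi_m$ annihilate cavity photons, atoms of mass $m$ and molecules. The mode function is $g$, and $f=\chi(r)/(\sqrt{4\pi}\,r)$ is the molecular orbital, whose size is the Condon radius $R_c$. The term $H_{\rm light}$ describes the cavity with its input and output fields.

Let $h$ be the radial Hamiltonian for the relative motion of two atoms. Let $u$ be its zero-energy solution, with $u(r)\to1-r/a$ for scattering length $a$, and set $w=\int\chi u\,dr$. Our main result is that the gas can be replaced by two bosonic fields, $\hat\mu(\mathbf R)$ for molecules and $\hat b(\mathbf R,r)$ for excited pairs. Both start in the vacuum and evolve under

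$$
\begin{aligned}
H_{\rm eff}={}&H_{\rm light}+H_{\rm mol}+\int d\mathbf R\,dr\;\hat b^\dagger h\,\hat b\\
&+\frac{\Omega_0}{2}\int d\mathbf R\,g(\mathbf R)\left[\hat a\,\hat\mu^\dagger(\mathbf R)\left(w\sqrt{\frac{\mathcal C(\mathbf R)}{4\pi}}+\hat b_\chi(\mathbf R)\right)+{\rm h.c.}\right].
\end{aligned}\tag{2}
$$

Here $\hat b_\chi=\int\chi\,\hat b\,dr$, the term $H_{\rm mol}$ describes the internal energy and decay of molecules, and $\mathcal C$ is the contact density of the unperturbed gas.

The precise statement concerns the limit in which the Fermi wave-vector $k_F$ tends to zero at fixed $k_Fa$ and fixed $Nk_F$, with $N$ the atom number. The molecular parameters and the time $t$ are also fixed, so that $\Omega t$ is arbitrary. We assume that in the unperturbed gas the number of close pairs has bounded moments, that close triplets are rare, and that close pairs are independent and obey Tan's relation. *Then, for every incoming state of light, the trace distance between the states of light predicted by equations (1) and (2) tends to zero* (see Methods). No assumption is made about the dynamics of the gas.

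The many-body state enters only through the moments $\mathcal I_k=\int g^{2k}\mathcal C\,d\mathbf R$. For a cloud narrower than the mode and covering many periods of a standing wave, these are all fixed by the total contact $\mathcal I$, with $\mathcal I_1=\mathcal I/2$ and $\mathcal I_2=3\mathcal I/8$. In this limit a superfluid and a normal gas with equal contacts produce the same photon correlations at every order.

The quadratic part of equation (2) gives the splitting

$$
\Omega^2=\Omega_0^2\,w^2\,\frac{\mathcal I_1}{4\pi}.\tag{3}
$$

For a box orbital of width $L$ one has $w^2=L(1-R_c/a)^2$, which is the result of Ref. [1]. The cubic term drops out when $\Omega_0/\Omega\to0$ at fixed photon number, and this justifies the decoupling used there.

All the nonlinearity comes from the cubic term. If the relative motion were frozen, it would give a Tavis–Cummings model with a Poisson-distributed number of emitters. But a pair leaves the outer lobe of $\chi$ in a time of order $mL^2$. For the line PA1 of Ref. [1] this is $0.2$ ns, against a Rabi period of $48$ ns. Emitters are thus continually exchanged with more distant pairs.

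The consequences take a closed form when the length $\ell=\sqrt{t/m}$ satisfies $R_c\ll\ell\ll k_F^{-1},|a|$. Consider a classical intracavity field of $n$ photons, switched on at $t=0$ and detuned by $\Delta$ from a PA line of width $\gamma$. Once the molecules follow the field adiabatically, the gas responds with an effective Rabi frequency given by

$$
\frac{\Omega_{\rm eff}^2}{\Omega^2}=\overline{|\phi_n|^2},\qquad \phi_n=e^{z^2}{\rm erfc}\,z,\qquad z=e^{i\pi/4}q\ell,\qquad q=\frac{\pi m\,\Omega^2\,n\,g^2}{\mathcal I_1(\Delta+i\gamma/2)}.\tag{4}
$$

The bar is a spatial average with weight $g^2\mathcal C/\mathcal I_1$. Error-function transients of this kind are familiar from the two-body problem [11,14]. Here the molecular orbital has dropped out, so the linear spectrum and the contact fix the nonlinear response without further parameters. To first order in $n$,

$$
\frac{\Omega_{\rm eff}^2}{\Omega^2}=1-2\sqrt{2\pi}\;n\,m\ell\,\Omega^2\,\frac{\mathcal I_2}{\mathcal I_1^2}\,\frac{\Delta+\gamma/2}{\Delta^2+\gamma^2/4}.\tag{5}
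$$

Two-level emitters saturate on both sides of their resonance. Pairs instead couple more strongly for $\Delta<-\gamma/2$, a range that includes the lower polariton when $\Omega>\gamma$. The cause is the optical Feshbach effect [7,15], which shifts $1/a$ by $-q$. For negligible $\gamma$ and $|q|\ell\gg1$, the ratio in equation (4) tends to zero on the blue side and to four on the red side.

In the lossless dispersive regime the quantum problem is also solvable. With $\delta=\Omega^2/4\Delta$ the dispersive shift, an arbitrary density matrix of the cavity evolves, in the frame of the empty cavity, as

$$
\rho_{nn'}(t)=\rho_{nn'}(0)\exp\left[-i(n-n')\,\delta\int_0^t dt'\;\overline{\phi_n\phi_{n'}^*}\right].\tag{6}
$$

This formula sums the nonlinearity and the entanglement with the gas to all orders. For $|q|\ell\ll1$ the coherences decay as $\exp[-\tfrac83\sqrt{2\pi m}\,(n-n')^2\delta^2t^{3/2}\,\mathcal I_2/\mathcal I_1^2]$. The power $3/2$ is the one known for the Loschmidt echo after an interaction quench [16].

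The same fluctuations limit what the light can learn about the contact. Consider a dispersive measurement of duration $\tau$, in the same time window, that perturbs each pair only weakly ($|q|\ell\ll1$). The probe may be squeezed or entangled, and any modulation, feedback and detection are allowed. Every locally unbiased single-shot estimate of $\mathcal I_1$ then obeys

$$
{\rm Var}\,\mathcal I_1\;\ge\;\sigma^2=\Gamma(\tfrac14)^2\,\frac{\mathcal I_2}{\sqrt{\tau/m}},\qquad \Gamma(\tfrac14)^2\simeq13.15.\tag{7}
$$

Up to a constant, this is the shot noise of all pairs closer than $\sqrt{\tau/m}$, which are far more numerous than those overlapping with the molecule. The limit is therefore the same for every PA line. It is also sharp. An ideal meter coupled with the time profile $[t(\tau-t)]^{-1/4}$ reaches the variance $\sigma^2[1+1/(4n_b)]$, where $n_b$ is the mean number of pairs it excites in the whole cloud (see Methods).

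For orientation, take the cloud of Ref. [1], with $N=4.6\times10^5$, $k_F\simeq7.9\ \mu{\rm m}^{-1}$ and $\Omega/2\pi=20.7$ MHz, and assume $\mathcal I\simeq3Nk_F$ and $\gamma/2\pi\simeq12$ MHz. After $0.3\ \mu$s, equation (5) changes $\Omega_{\rm eff}^2$ by $-0.11\%$ per photon at $\Delta=\Omega/2$ and by $+0.03\%$ at $\Delta=-\Omega/2$. Equation (7) gives a relative uncertainty of $0.6\%$.

These figures are only indicative, because $R_c/\ell\simeq0.2$ and $k_F\ell\simeq0.4$ are not very small, and our proof gives no rate of convergence. A quantitative test calls for a more dilute gas, and for pulses shorter than the $12.5\ \mu$s used in Ref. [1]. It should also account for the off-resonant coupling to single atoms, which we include only as a fixed shift of the cavity.

Equation (2) allows fast quantum-optical protocols with fermion pairs to be designed without solving the many-body problem. It also shows where information beyond the contact must be sought: at times approaching the Fermi time, or in corrections that vanish with $k_FR_c$.

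## Methods

### Theoretical description

Lengths are measured in units of $R_c$. The model is specified as follows, with all bounds uniform in $k_F$.

- Atoms in states 1 and 2 interact through a smooth radial potential of finite range. Atom–molecule and molecule–molecule potentials are bounded and have finite range.
- The orbital $f$ is a real, normalized Schwartz function.
- A molecule has mass $2m$ and a bounded internal Hamiltonian $h_m$, which may couple the target state $|e\rangle$ to a continuum of decay products.
- The trap depth is $O(k_F^2)$. The mode $g$ is a real superposition of plane waves, with wave-vectors $O(k_F)$ and absolutely integrable amplitudes.
- $H_{\rm light}$ conserves the total photon number.
- The gas starts in a stationary state without molecules, uncorrelated with the light.

Let $o$ be an operator on the space of one unit, meaning either a 1–2 pair or a molecule, and let $A[o]$ be its second quantization. Then $\hat F^\dagger=A[o]$ with $o=g(\mathbf R)|e\rangle\langle f|$. An isolated unit of total momentum $\mathbf P$ has the Hamiltonian $h_2=\mathbf P^2/4m+(h\oplus h_m)$, so that

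$$
o(s)\equiv e^{ih_2s}\,o\,e^{-ih_2s}=g(\mathbf R+\mathbf Ps/2m)\,|e_s\rangle\langle f_s|,\qquad f_s=e^{ihs}f,\quad e_s=e^{ih_ms}e.\tag{8}
$$

We call an operator local with range $r$ if its kernel vanishes unless all incoming and outgoing particles lie within $r$ of each other. The interaction terms are local. The first factor in equation (8) is a superposition of phases and of translations by $O(k_F)$.

For a smooth potential with bounded derivatives, $e^{ihs}$ preserves Schwartz functions, uniformly for bounded $s$ [17]. Cutting $f_s$ into shells $j\le r<j+1$ therefore writes $o(s)$ as a sum of local operators of range $j+O(1)$, whose norms decay faster than any power of $j$.

### Short range correlations

Let $\mathcal N_p(r)$ count the sets of $p$ atoms that lie within $r$ of each other. We assume three properties of the unperturbed gas as $k_F\to0$.

(i) $\langle\mathcal N_2(r)^j\rangle\le c_j(1+r)^{3j}$ for every $j$.

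(ii) $\langle\mathcal N_3(r)\rangle\to0$ at fixed $r$.

(iii) Let $o_i=G_i|f_{s_i'}\rangle\langle f_{s_i}|$, where $G_i$ is a product of $2k_i$ factors of the form $g(\mathbf R+\mathbf Ps/2m)$. Then

$$
\big\langle :\!A[o_1]\cdots A[o_j]\!:\big\rangle-\prod_{i=1}^j\frac{\mathcal I_{k_i}}{4\pi}\,\langle u|f_{s_i'}\rangle\langle f_{s_i}|u\rangle\to0,\tag{9}
$$

where colons denote normal ordering and overlaps with $u$ are radial integrals.

These are the usual short-distance properties of the resonant gas, and we take them as hypotheses. Property (i) corresponds to a pair number of order $N[k_Fr+(k_Fr)^3]$ without anomalous fluctuations. Property (ii) corresponds to the triplet law $\langle\mathcal N_3\rangle\propto N(k_Fr)^{5.545\ldots}$ [18].

For $j=1$, property (iii) is Tan's relation for the pair density matrix [2,3], as used in Ref. [1]. For $j>1$ it says that finitely many close pairs, scattered among $N\to\infty$ atoms, are independent. Each $A[o_i]$ conserves the atom number, so this is compatible with superfluid order.

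### Universality

We first evaluate static products of pair operators, and then use them to control the dynamics.

*Static products.* Consider a finite product of local operators, each a pair operator or an interaction term. Normal ordering turns it into a finite sum of diagrams. Only those whose external lines are all atoms contribute, since the gas contains no molecules.

Suppose that the connected pieces of a diagram act on $p_1,\dots,p_j$ atoms, with each $p_i\ge2$. The diagram is a sum, over tuples of distinct atoms, of an operator $O$ whose norm is at most the product of the vertex norms. Let $r$ be the sum of the vertex ranges, and let $\Theta$ project on configurations in which the atoms of each piece lie within $r$ of each other. Locality gives $O=\Theta O\Theta$, hence $|\langle O\rangle|\le\|O\|\langle\Theta\rangle$. Summing over tuples,

$$
|\langle{\rm diagram}\rangle|\le c\,\|O\|\,\Big\langle\prod_i\mathcal N_{p_i}(r)\Big\rangle,\tag{10}
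$$

with $c$ depending only on the $p_i$.

Since $\mathcal N_p\le\mathcal N_2^{\,p}$, property (i) bounds this average by a polynomial in $r$. If some $p_i\ge3$, the product vanishes unless $\mathcal N_3\ge1$. By the Cauchy–Schwarz inequality its average is then at most $\langle\mathcal N_3\rangle^{1/2}\langle\mathcal N_2^{\,2\sum p_i}\rangle^{1/2}$, which tends to zero by (ii). Dominated convergence over the shells extends both conclusions to the operators $o(s)$.

Only diagrams with all $p_i=2$ survive. Each of their pieces is a chain, in which the whole output of one vertex is the input of the next. A chain with atomic external lines is, up to a scalar, of the form required in (iii). Thus, if each $o_i$ is some $o(s_i)$ or its adjoint,

$$
\big\langle A[o_1]\cdots A[o_k]\big\rangle-\sum_{\mathcal P}\prod_{B\in\mathcal P}\int d\mathbf R\,\frac{\mathcal C(\mathbf R)}{4\pi}\Big\langle u\Big|\prod_{i\in B}\tilde o_i(\mathbf R)\Big|u\Big\rangle\to0.\tag{11}
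$$

The sum runs over partitions of $\{1,\dots,k\}$, factors keep their order within each block, and $\tilde o_i$ is $o_i$ with $\mathbf P$ set to zero.

Normal ordering of bosonic bilinears gives exactly this sum in a coherent state of amplitude $\sqrt{\mathcal C/4\pi}\,u(r)$. Because $hu=0$, integration by parts gives $\langle f_s|u\rangle=w$ for all $s$. Shifting the bosonic field by its amplitude therefore produces the time-independent coupling of equation (2). This also gives the coherent state a meaning, although $u$ is not normalizable. The sum in equation (11) is thus the corresponding vacuum correlation function of the effective model.

*Dynamics.* Take first an incoming state with at most $n$ photons. Purify the initial state, call it $|\Psi_0\rangle$, and work in the interaction picture of the light only. Define

$$
V_t(s)=\frac{\Omega_0}{2}\big(\hat a(s)A[o(s-t)]+{\rm h.c.}\big),
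$$

so that $V_t(t)=V(t)$ is the true coupling, and set

$$
\Phi_k(t)=(-i)^k\int_{0<s_1<\dots<s_k<t}d^ks\;V_t(s_k)\cdots V_t(s_1)\,e^{-iH_{\rm gas}t}|\Psi_0\rangle .
$$

Differentiation gives $(i\partial_t-H_{\rm gas})\Phi_k=V\Phi_{k-1}+\mathcal R_k$. The remainder $\mathcal R_k$ is a sum of terms in which one factor $A[o]$ is replaced by $A\big[[h_2,o]\big]-\big[H_{\rm gas},A[o]\big]$.

In this difference the kinetic terms, the internal molecular terms and the interaction within the pair cancel. What remains is a trap vertex of norm $O(k_F^2)$, together with vertices in which an interaction connects the unit to at least one more atom. The photon operators are bounded by $\sqrt n$, so equation (10), applied to the squared norm, gives $\|\mathcal R_k\|\to0$.

The exact evolution is unitary, so the exact state $\Psi(t)$ satisfies

$$
\Big\|\Psi(t)-\sum_{k\le M}\Phi_k(t)\Big\|\le\int_0^tdt'\Big(\|V\Phi_M\|+\sum_{k\le M}\|\mathcal R_k\|\Big).\tag{12}
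$$

In the effective model the same construction is the Dyson series, with no remainder. There, each factor $V$ adds at most one $b$ quantum, and has norm at most $c\,n\sqrt{j+1}$ on states with at most $j$ such quanta. Hence

$$
\|V\Phi_M\|\le (cn)^{M+1}\,t^M\,\frac{\sqrt{(M+1)!}}{M!},
$$

which vanishes as $M\to\infty$. By equation (11), this bound also holds for the gas as $k_F\to0$.

At fixed $M$, the reduced state of the light in $\sum_{k\le M}\Phi_k$ depends on the gas only through the correlation functions (11). These are uniformly bounded and integrated over a finite domain, so the truncated states of the two models agree in trace norm in the limit. Taking $k_F\to0$ and then $M\to\infty$ in equation (12) proves the claim for at most $n$ photons.

Finally, any incoming state can be approximated by truncating its photon number. Both evolutions are unitary and preserve the truncation error, which completes the proof.

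### Response to a strong field

The closed forms follow from equation (2) at leading order for $R_c\ll\ell,|q|^{-1}$ and $\ell\ll|a|$. They involve the propagator $K(t)=\langle\chi|e^{-iht}|\chi\rangle/w^2$. For $|a|^{-1}\ll k\ll R_c^{-1}$, the scattering state of energy $k^2/m$ equals $\sqrt{2/\pi}\,u(r)$ over the extent of $\chi$. Therefore

$$
K(t)=\frac2\pi\int_0^\infty dk\,e^{-ik^2t/m}=\sqrt{\frac{m}{i\pi t}}.\tag{13}
$$

High energies and deep bound states add a term to the Laplace transform of $K$ that is regular at the origin. This is the short-range light shift, and its relative weight vanishes as $1/\ell$.

Define $\hat\beta=\sqrt{\mathcal C/4\pi}+\hat b_\chi/w$. For a classical field $\alpha$ with $|\alpha|^2=n$, the mean amplitudes obey linear equations in the frame of the light:

$$
i\dot\mu=-\Big(\Delta+\frac{i\gamma}2\Big)\mu+\frac{\Omega_0}2g\,\alpha\,w\beta,\qquad i\dot b=hb+\frac{\Omega_0}2g\,\alpha^*\chi\,\mu .
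$$

When $|\Delta+i\gamma/2|\gg1/t$ and $|\Delta+i\gamma/2|\gg|q|^2/m$, we may drop $\dot\mu$ after the switching transient. Write $\beta=\sqrt{\mathcal C/4\pi}\,\phi_n$ and integrate the second equation. Using equation (3),

$$
\phi_n(t)=1-\frac{iq}{m}\int_0^tdt'\,K(t-t')\,\phi_n(t'),\tag{14}
$$

with $q$ as in equation (4). The Laplace transform of $\phi_n$ is $[\sqrt s\,(\sqrt s+q\sqrt{i/m})]^{-1}$, whose inverse is $e^{z^2}{\rm erfc}\,z$.

The source term that the gas adds to the equation for the cavity field is

$$
\frac{\Omega_0}{2}\int d\mathbf R\,g\,w\beta^*\mu=\alpha\,\frac{\Omega^2\,\overline{|\phi_n|^2}}{4(\Delta+i\gamma/2)},
$$

which gives equation (4). The expansion $\phi_n\simeq1-2z/\sqrt\pi$, with $\overline{g^2}=\mathcal I_2/\mathcal I_1$, gives equation (5).

For real $q$ and $|q|\ell\gg1$, one has $\phi_n\simeq1/(\sqrt\pi z)$ if $q>0$ and $\phi_n\simeq2e^{iq^2t/m}$ if $q<0$. The latter is the amplitude of a light-induced bound state of energy $-q^2/m$, and yields the factor of four.

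### Photon-number coherences

At large detuning and without losses, eliminating the molecules leaves the coupling

$$
H_{\rm int}=\frac{\delta}{\mathcal I_1}\,\hat a^\dagger\hat a\,\hat{\mathcal I}_1,\qquad \hat{\mathcal I}_1=4\pi\int d\mathbf R\,g^2\hat\beta^\dagger\hat\beta,\tag{15}
$$

where $\delta/\mathcal I_1$ does not depend on the contact. The photon number is conserved. For $n$ photons the field $\hat b$ is linearly driven and remains in a coherent state $|\Psi_n\rangle$, with $\hat\beta|\Psi_n\rangle=\sqrt{\mathcal C/4\pi}\,\phi_n|\Psi_n\rangle$. Since $\hat{\mathcal I}_1$ is normally ordered,

$$
\frac{d}{dt}\langle\Psi_{n'}|\Psi_n\rangle=-i(n-n')\,\delta\;\overline{\phi_n\phi_{n'}^*}\;\langle\Psi_{n'}|\Psi_n\rangle .
$$

Integration gives equation (6).

### Single shot estimate of the contact

We now replace the photon factor in equation (15) by any Hermitian operator $\hat J(t)$ of an arbitrary probe, acting during $0<t<\tau$. The weakly perturbing regime is the limit of large contact at fixed $\hat J\sqrt{\mathcal I}$, in which $|q|\ell\to0$.

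The part of $\hat{\mathcal I}_1$ quadratic in $\hat b$ then drops out. After subtraction of a known reference value of the contact, the coupling is $\hat J(t)[\theta+\hat X(t)]$. Here $\theta=O(\sqrt{\mathcal I})$ is the deviation of $\mathcal I_1$ to be estimated, and

$$
\hat X=\hat x+\hat x^\dagger,\qquad \hat x=\frac{\sqrt{4\pi}}{w}\int d\mathbf R\,g^2\sqrt{\mathcal C}\;\hat b_\chi .
$$

Equation (13) gives $[\hat x(t),\hat x^\dagger(t')]=4\pi\mathcal I_2K(t-t')$, independent of $\theta$ in this limit. Its real part is the symmetrized noise

$$
S(t-t')=2\sqrt{2\pi m}\;\mathcal I_2\,|t-t'|^{-1/2},\tag{16}
$$

in agreement with the known high-frequency tail of contact correlations [19].

*Optimal window.* We use the normalized weight

$$
W(t)=\frac{[t(\tau-t)]^{-1/4}}{\sqrt\tau\,B(\frac34,\frac34)},\qquad B(\tfrac34,\tfrac34)=\frac{4\pi^{3/2}}{\Gamma(\frac14)^2},
$$

known from classical drift estimation in fractional Brownian noise [20].

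For $0<x<1$, the function $(y-x)^{-1/2}y^{-1/4}(y-1)^{-1/4}$ is analytic off $[0,1]$ and behaves as $1/y$ at infinity. Its integral around the cut is therefore $2\pi i$. Its jump across the cut is $i\sqrt2$ times its modulus on both sides of $x$, because $\sin\frac\pi4=\sin\frac{3\pi}4$. Hence $\int_0^1|x-y|^{-1/2}[y(1-y)]^{-1/4}dy=\pi\sqrt2$, and

$$
\int_0^\tau dt'\,S(t-t')\,W(t')=\sigma^2\qquad\text{for all }0<t<\tau,\tag{17}
$$

with $\sigma^2$ as in equation (7).

*Lower bound.* Let $\hat x_W=\int W\hat x\,dt$, so that $[\hat x_W,\hat x_W^\dagger]=\sigma^2$, and define

$$
D_\theta=\exp\left[\frac{\theta}{2\sigma^2}\big(\hat x_W^\dagger-\hat x_W\big)\right].
$$

Equation (17) gives $D_\theta^\dagger\hat X(t)D_\theta=\hat X(t)+\theta$ throughout the measurement. Whatever the protocol, the final state of the probe is thus the same as if the offset were zero and the pairs had started in $D_\theta|0\rangle$.

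This is a coherent state of amplitude $\theta/2\sigma$, whose quantum Fisher information is $1/\sigma^2$. The quantum Cramér–Rao inequality states that no locally unbiased estimate has a variance below the inverse of this information [21]. Equation (7) follows.

*Attainability.* Choose $\hat J(t)=W(t)\hat J$, where $\hat J$ is a conserved meter variable with $[\hat Q,\hat J]=i$. Commutators of $\hat X$ at different times are numbers, so the evolution operator is exactly

$$
\exp\big[-i\hat J(\theta+\hat x_W+\hat x_W^\dagger)+i\eta\hat J^2\big],
$$

with a known real constant $\eta$. Measuring $\hat Q+2\eta\hat J$ afterwards cancels the last term, as in variational readout [22]. The outcome is $\theta+\hat x_W+\hat x_W^\dagger+\hat Q_{\rm in}$.

For a centred minimum-uncertainty meter the variance is $\sigma^2+1/(4\langle\hat J^2\rangle)$, and the gas is left with $n_b=\sigma^2\langle\hat J^2\rangle$ excited pairs. The variance is therefore $\sigma^2[1+1/(4n_b)]$.

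In a cavity, $\hat J$ and $\hat Q$ correspond to the photon-number fluctuation and the phase, and $W$ is set by varying the detuning. The mean photon number adds a deterministic shift of $1/a$, which must be compensated to keep $n_b$ this small.
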